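# Macroscopic Quantum Tunneling of a Domain Wall in a Ferromagnetic Metal with Crossing Fermi Surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

The ohmic dissipation of a planar domain wall is calculated for a clean ferromagnetic metal with any number of orbitals and no spin-orbit coupling. Tatara and Fukuyama obtained, for nested Fermi surfaces, a dissipation exponentially small in the wall thickness $\lambda$. We prove that when the majority and minority Fermi surfaces intersect, the friction per unit area behaves as $K/\lambda^3$. The constant $K$ is a line integral along the intersection, and its integrand is obtained in closed form to all orders in the spin-flip coupling. This coupling does not become small for a thick wall, so second-order perturbation theory does not give $K$. The dissipative exponent per spin falls only as $\lambda^{-2}$, and near the coercive field it controls the tunneling rate.

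## I. Introduction

A macroscopic variable tunnels more slowly when it is coupled to an environment. Caldeira and Leggett [1] expressed this effect by an action non-local in imaginary time. The depinning of a domain wall is a magnetic example of such macroscopic quantum tunneling (MQT), and was first analyzed for insulators [2].

Tatara and Fukuyama [3] showed that in a metal the Stoner excitation gives ohmic dissipation at zero temperature. They worked to second order in the coupling generated by a locally rotated spin frame. For a thick wall their dissipation strength is proportional to $\exp[-\pi\lambda(k_{F\uparrow}-k_{F\downarrow})]$, and their $s$-$d$ model gives the same form. A recent adiabatic treatment of one band finds no friction at all [4].

Later work expressed the friction through the scattering matrix [5]. In disordered metals, transverse spin diffusion gives a friction that is quadratic in the texture and proportional to $\lambda^{-3}$ [6]. This form has been fitted to first-principles calculations for permalloy [7]. Its one-band coefficient vanishes in the clean limit. For clean transition metals, numerical work shows that real bands strongly enhance the wall resistance, an effect attributed to nearly degenerate bands at the Fermi level [8]. Nonadiabatic torques have also been computed for clean nickel [9]. To our knowledge, the friction of a thick wall in a clean multi-band metal has not been determined analytically.

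The exponential law rests on a minimum momentum needed to flip a spin. With several orbitals, the Fermi surfaces of opposite spins can intersect, and this minimum is then zero. The aim of this paper is to solve that case. The intersection reduces to a two-mode problem of the Rosen–Zener type [10], and we prove that the rest of the Fermi surface does not contribute at leading order.

The friction is derived in §II and applied to tunneling in §III. An explicit model is worked out in §IV. Discussions and the conclusion follow in §V and §VI. The Appendices contain the error estimates.

## II. Derivation of an Effective Action

### A. Model

We set $\hbar=1$ and measure lengths in a fixed microscopic unit. A wall of area $A$ at position $Q$ acts on the electrons through

$$
H=h(-i\nabla)-\hat\Delta\,\mathbf n\cdot\boldsymbol\sigma,\qquad \mathbf n=(\sin\theta,0,\cos\theta),\qquad \theta=\theta(X),\quad X=\frac{x-Q}{\lambda}. \tag{1}
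$$

Here $h(\mathbf k)$ is a Hermitian matrix in orbital space. It is a polynomial of even degree $n$ with positive definite leading part, that is, a $k\cdot p$ Hamiltonian of any order. The exchange matrix $\hat\Delta$ is constant and Hermitian. The one-body models of Ref. [3] are the case of one orbital.

The function $\theta'(X)$ is smooth and decays, with all its derivatives, faster than any power. The *standard wall* has $\cos\theta=\tanh X$.

The Fermi surface of spin $\sigma=\pm$ (also written $\uparrow,\downarrow$) is the zero set of

$$
D_\sigma(\mathbf k)=\det[h(\mathbf k)-\sigma\hat\Delta-\epsilon_F].
$$

Its normalized orbital vector and velocity are $u_\sigma$ and $\mathbf v_\sigma$. A prime on $h$ or $D_\sigma$ means $\partial/\partial k_x$. Let $\mathcal C$ be the intersection of the two surfaces. We call a point *grazing* if $v_{\sigma x}=0$ there, and assume the following.

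1. $\nabla D_\sigma\ne0$ on each Fermi surface.
2. On the grazing curve $D_\sigma=D'_\sigma=0$, the vectors $\nabla D_\sigma$ and $\nabla D'_\sigma$ are independent.
3. On $\mathcal C$, $\mathbf v_\uparrow\times\mathbf v_\downarrow\neq0$.
4. At a grazing point of $\mathcal C$, only one spin $\sigma$ is grazing. There $D''_\sigma\ne0$, and $\nabla D_\uparrow,\nabla D_\downarrow,\nabla D'_\sigma$ are independent.

Condition 1 excludes band touchings and van Hove points at $\epsilon_F$. The others are transversality conditions.

### B. Dissipative part

For slow displacements small compared with $\lambda$, integrating out the electrons gives

$$
\Delta S_{\rm dis}=\frac{\gamma}{4\pi}\int d\tau\, d\tau'\,\frac{[Q(\tau)-Q(\tau')]^2}{(\tau-\tau')^2}. \tag{2}
$$

By the golden rule, $\gamma=\pi\sum|\langle b|\partial_QH|a\rangle|^2$. The sum runs over the exact, energy-normalized states of the static wall at $\epsilon_F$. These matrix elements equal those of $\partial_QS$ up to a factor $2\pi i$, where $S$ is the scattering matrix. Hence [5]

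$$
\gamma=\frac1{4\pi}\sum_{\mathbf k_\perp}{\rm Tr}\,\partial_QS\,\partial_QS^\dagger .
$$

At fixed transverse momentum $\mathbf k_\perp$, the channels are labeled by the real roots $k_x=k_a$ of $D_\uparrow$ and $D_\downarrow$. A translation multiplies $S_{ba}$ by $e^{i(k_a-k_b)Q}$, so

$$
\gamma=\frac{A}{16\pi^3}\int d^2k_\perp\sum_{a,b}(k_a-k_b)^2|S_{ba}|^2 . \tag{3}
$$

### C. Scattering near the intersection

In the locally rotated frame [11], $\psi=e^{-i\theta\sigma_y/2}\chi$. The exchange term becomes $-\hat\Delta\sigma_z$, and $k_x$ is replaced by $\Pi=-i\partial_x-\theta'\sigma_y/2\lambda$.

Write $h=\sum_jh_jk_x^j$ and $Y=(\chi,\Pi\chi,\dots,\Pi^{n-1}\chi)$. The Schrödinger equation is then exactly

$$
\frac{dY}{dX}=i\Big(\lambda\Lambda+\tfrac12\theta'\sigma_y\Big)Y. \tag{4}
$$

The constant companion matrix $\Lambda$ is diagonal in spin, and its eigenvalues are the roots of $D_\uparrow D_\downarrow$. Define $J_{ij}=h_{i+j+1}$ for $0\le i,j<n$, with $h_j=0$ for $j>n$. Both $J\Lambda$ and $J\sigma_y$ are Hermitian, so the flux $Y^\dagger JY$ is conserved.

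A real root has the eigenvector $Y_a=(u_a,k_au_a,\dots)$, which carries flux $v_{ax}$. For two roots of opposite spin,

$$
|Y_a^\dagger J\sigma_yY_b|=\left|u_a^\dagger\,\frac{h(k_a)-h(k_b)}{k_a-k_b}\,u_b\right|.
$$

On $\mathcal C$ this tends to the modulus of the interband velocity $u_\uparrow^\dagger h'u_\downarrow$.

Project Eq. (4) on these two modes, normalize them to unit flux, and remove a common phase. The result is

$$
\frac{d\alpha}{dX}=\frac{iy}2\alpha+g\theta'\beta,\qquad \frac{d\beta}{dX}=-\frac{iy}2\beta-s\,g\theta'\alpha , \tag{5}
$$

where $y=\lambda(k_a-k_b)$ and, on $\mathcal C$,

$$
g=\frac{|u_\uparrow^\dagger h'u_\downarrow|}{2\sqrt{|v_{\uparrow x}v_{\downarrow x}|}},\qquad s={\rm sgn}(v_{\uparrow x}v_{\downarrow x}). \tag{6}
$$

The coupling $g$ does not depend on $\lambda$. An electron with $|y|\lesssim1$ therefore changes band with a finite probability $P_s(y,g)$, however thick the wall is. The process is a transmission for $s=+$ and a reflection for $s=-$.

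For the standard wall, $|\theta'|={\rm sech}\,X$, and the case $s=+$ is the problem of Rosen and Zener [10]. Its off-diagonal transfer amplitude is $\sin(\pi g)\,{\rm sech}(\pi y/2)$, up to a phase independent of $g$.

The transfer matrix is entire in $g$, and the substitution $g\to ig$, $\beta\to-i\beta$ turns $s=+$ into $s=-$. An off-diagonal transfer amplitude $z$ then gives the reflection probability $|z|^2/(1+|z|^2)$. Thus

$$
P_+=\frac{\sin^2\pi g}{\cosh^2(\pi y/2)},\qquad P_-=\frac{\sinh^2\pi g}{\sinh^2\pi g+\cosh^2(\pi y/2)}. \tag{7}
$$

### D. Friction of a thick wall

Near $\mathcal C$, the measure in Eq. (3) is

$$
d^2k_\perp=\frac{|v_{\uparrow x}v_{\downarrow x}|}{|\mathbf v_\uparrow\times\mathbf v_\downarrow|}\,dl\,\frac{dy}{\lambda},
$$

where $l$ is arc length on $\mathcal C$. Each crossing contributes two matrix elements, each with weight $(y/\lambda)^2P_s$. We therefore define

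$$
F_s(g)=\int_{-\infty}^\infty y^2P_s(y,g)\,dy .
$$

This counting does not by itself establish the asymptotics. The coupling $g$ diverges at grazing points, electrons are also reflected without changing band [12], and the wall may bind narrow resonances. The Appendices control all three effects.

To handle the resonances, let $\bar\gamma$ be the average of $\gamma$ over Fermi energies in a window of width $\lambda^{-r}$ about $\epsilon_F$. Here $r>0$ is fixed and may be arbitrarily large.

**Theorem.** *Under conditions 1–4,*

$$
\lim_{\lambda\to\infty}\frac{\lambda^3\bar\gamma}{A}=K\equiv\frac1{8\pi^3}\oint_{\mathcal C}dl\;\frac{|v_{\uparrow x}v_{\downarrow x}|}{|\mathbf v_\uparrow\times\mathbf v_\downarrow|}\,F_s(g). \tag{8}
$$

*If $\mathcal C$ has no grazing points, the difference from the limit is $O(\lambda^{-1+\delta})$ for every $\delta>0$.*

*Without conditions 1–4, the same integral over any compact arcs of $\mathcal C$ on which $D'_\uparrow D'_\downarrow\neq0$ and $\mathbf v_\uparrow\times\mathbf v_\downarrow\ne0$ is a lower bound for $\liminf\lambda^3\bar\gamma/A$.*

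For the standard wall, insert Eq. (7) and use

$$
\int_{-\infty}^\infty \frac{x^2dx}{\cosh^2x}=\frac{\pi^2}6,\qquad \int_{-\infty}^\infty\frac{x^2dx}{\cosh x+\cosh z}=\frac{2z(z^2+\pi^2)}{3\sinh z}.
$$

This gives

$$
\boxed{\;F_+(g)=\frac4{3\pi}\sin^2\pi g,\qquad F_-(g)=\frac43\,g\,(1+4g^2)\tanh\pi g .\;} \tag{9}
$$

In particular, $K>0$ if $g$ is not an integer somewhere on a non-grazing part of $\mathcal C$.

At small $g$, both functions reduce to $4\pi g^2/3$. This is the ordinary golden-rule damping by interband Stoner pairs, which a second-order calculation like that of Ref. [3] would give. The full functions behave differently: $F_+$ oscillates and vanishes at integer $g$, while $F_-$ grows as $16g^3/3$.

## III. Effects of Dissipation on MQT of a Domain Wall

We use the pinning model of Refs. [2,3] for the standard wall. Near the coercive field $H_c$,

$$
V(Q)=\tfrac12M_w\omega_0^2Q^2\Big(1-\frac Q{Q_0}\Big),\qquad Q_0^2=\tfrac32\epsilon\lambda^2,\qquad \omega_0\propto\epsilon^{1/4},
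$$

where $M_w$ is the wall mass and $\epsilon=1-H/H_c\ll1$. The number of spins in the wall is $N=A\lambda/a^3$, with $a$ the lattice constant. The rate is proportional to $e^{-B}$. Without dissipation, $B_0\simeq h_c^{1/2}N\epsilon^{5/4}$, where $h_c$ is the reduced coercive field [3].

For weak friction, Eq. (2) is evaluated on the bounce $Q_0\,{\rm sech}^2(\omega_0\tau/2)$. This gives $B-B_0=12\zeta(3)\gamma Q_0^2/\pi^3$ [1]. In the notation $B-B_0=\eta N\epsilon$ of Ref. [3], the Theorem yields

$$
\eta\simeq\frac{18\zeta(3)}{\pi^3}\,\frac{Ka^3}{\lambda^2}. \tag{10}
$$

This power law takes the place of $\exp[-\pi\lambda(k_{F\uparrow}-k_{F\downarrow})]$.

As $\epsilon\to0$, the ratio $\gamma/M_w\omega_0$ grows and the motion becomes overdamped. The exponent for $M_w=0$ at fixed $V$ is $2\pi\gamma Q_0^2/9$ [1], so

$$
B_\infty\simeq\frac\pi3\,\frac{KA\epsilon}{\lambda}. \tag{11}
$$

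The bounce exponent is $\inf_Q\max_{c>0}S[cQ]$, where $S$ is the total action. It increases with the quadratic part of $S$. Since the mass term is non-negative, $B\ge B_\infty$ for every mass.

Thus the crossing limits the tunneling rate even of an arbitrarily light wall. Close enough to $H_c$, it also changes the exponent from $\epsilon^{5/4}$ to $\epsilon$.

## IV. Dissipation in a Two-orbital Model

Consider two hybridized orbitals of opposite parity,

$$
h=\frac{k^2}{2m}+uk_x\tau_2+E_0\tau_3,\qquad \hat\Delta=\Delta>E_0>0,
$$

where $\tau_i$ are orbital Pauli matrices. The bands of $h$ are $k^2/2m\pm(u^2k_x^2+E_0^2)^{1/2}$.

The upper majority band meets the lower minority band at $k_x=\pm k_c$, where $k_c=(\Delta^2-E_0^2)^{1/2}/u$. For $2m\epsilon_F>k_c^2$, the intersection consists of two circles of radius $k_\perp=(2m\epsilon_F-k_c^2)^{1/2}$.

Put $\rho=mu^2/\Delta\neq1$. On the circle at $k_x=k_c$,

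$$
v_{\uparrow x},v_{\downarrow x}=\frac{k_c}m(1\pm\rho),\qquad |\mathbf v_\uparrow\times\mathbf v_\downarrow|=\frac{2\rho k_ck_\perp}{m^2},\qquad |u_\uparrow^\dagger h'u_\downarrow|=\frac{uE_0}{\Delta}.
$$

The other circle contributes equally. Conditions 1–4 hold for generic parameters, and Eq. (8) becomes

$$
K=\frac{k_c|1-\rho^2|}{4\pi^2\rho}F_s(g),\qquad g=\frac{\rho E_0}{2\sqrt{(\Delta^2-E_0^2)|1-\rho^2|}},\qquad s={\rm sgn}(1-\rho). \tag{12}
$$

As an illustration, take $\rho=2$ and $E_0=\Delta/2$. Then $g=1/3$, $F_-=0.50$ and $K=0.019k_c$. With $k_ca=1$, Eq. (10) gives $\eta\simeq0.013(a/\lambda)^2$.

For $\lambda=10a$, $h_c=10^{-4}$ and $\epsilon=10^{-2}$, the exponent increases by about 4%. This reduces the rate by a factor of about 3.5 when $B_0=30$. For comparison, nested surfaces with $k_{F\uparrow}-k_{F\downarrow}=1/a$ give a spin-flip term proportional to $e^{-31}$.

## V. Discussions

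The spin-flip formula of Ref. [3] concerns surfaces that do not intersect, and in that case $K=0$. What fails with several orbitals is the inference that thickness alone makes the dissipation exponentially small.

The power $\lambda^{-3}$ is the same as in the disordered theory [6,7], but here it requires no impurities. The coefficient also has a different structure. For any profile, the small-$g$ limit is $F_s=2\pi g^2\int\theta''^2dX$, which has the local form used in Ref. [7]. Equation (9) shows that this is only the first term, and that increasing $\lambda$ does not suppress the others.

The Theorem concerns the one-body Hamiltonian (1). Its proof is unchanged if a smooth localized potential of order $\lambda^{-2}$ is added. In a Hartree–Fock treatment of a multi-orbital Hubbard model, a correction of order $\lambda^{-1}$ can also appear, and it would renormalize the interband velocity. The first-order perturbation is odd under inversion. This correction therefore vanishes in a centrosymmetric crystal whose interacting orbitals have equal parity. We have not attempted error bounds for the self-consistent problem.

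The tilt of the wall out of its plane is damped as well [7]. This acts as momentum friction [13] and multiplies the mass term by $(1+|\omega|\tau_\phi)^{-1}$, where $\tau_\phi$ is the tilt relaxation time. Its effect is of higher order in $\omega_0$ than Eq. (2). The mass term remains non-negative, so the bound $B\ge B_\infty$ survives.

Physically, Eq. (8) requires the wall to be wide in its plane and the mean free path to be long, both compared with $\lambda$. The frequency $\omega_0$ and the spin-orbit gap at the crossing must be small compared with $v_F/\lambda$. We have not evaluated $K$ for a real material. Doing so requires only the bulk Fermi surfaces and velocity matrix elements.

## VI. Conclusion

We have determined the friction of a thick domain wall in a clean multi-band ferromagnet with intersecting Fermi surfaces. It is $KA/\lambda^3$, with $K$ given by Eqs. (8) and (9) to all orders in the spin-flip coupling. The dissipation strength in MQT decreases as $\lambda^{-2}$ rather than exponentially, and the tunneling exponent is bounded below by Eq. (11).

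## Appendix A: Separation of the Crossing Modes

In the Appendices, $C$ and $c$ are positive constants independent of $\lambda$, and $N$ denotes an arbitrarily large integer. Only a bounded set of $\mathbf k_\perp$ has open channels.

**Negligible terms.** Let $\psi_a$ be the exact scattering state with unit incoming flux in channel $a$, and set

$$
\|\psi\|^2=\int \frac{|\psi|^2}{1+X^2}\,dX .
$$

By ellipticity, this norm also controls the derivatives of $\psi_a$.

On a bounded energy interval, $\int\frac{dE}{2\pi}\sum_a|\psi_a(x)|^2$ is at most the diagonal of the spectral projector of $H$. This diagonal is bounded uniformly in $x$ and $\lambda$, because $H$ is elliptic with uniformly bounded coefficients. Hence

$$
\int dE\int d^2k_\perp\sum_a\|\psi_a\|^2\le C. \tag{A1}
$$

We call a term *negligible* if it is at most $C_N\lambda^{-N}(1+\|\psi_a\|^2)$ for every $N$. By Eq. (A1), such terms contribute $O(\lambda^{r-N})$ to $\bar\gamma/A$ and may be dropped.

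**Splitting of modes.** The following is a flux-conserving form of iterated adiabatic decoupling [14]. A function of $X$ is called $O(b)$ if each of its derivatives, multiplied by any power of $X$, is bounded by a constant times $b$.

**Lemma 1.** *Let $dY/dX=(G+U)Y$, with $JG$ and $JU$ anti-Hermitian, $G$ constant, $U=O(b)$ and $b\ge1$. Let $G$ be block diagonal with respect to two $J$-orthogonal subspaces. Suppose that for each off-diagonal $R$, the equation $[G,\Xi]=-R$ has a unique off-diagonal solution, with $|\Xi|\le|R|/\Omega$.*

*If $b/\Omega$ is small, there is a flux-preserving transformation $1+O(b/\Omega)$ after which the diagonal blocks of the generator are changed by $O(b^2/\Omega)$ and the off-diagonal blocks are $O(b(b/\Omega)^N)$.*

*Proof.* Let $R$ be the off-diagonal part of $U$, and solve for $\Xi$. By uniqueness, $J\Xi$ is anti-Hermitian, so $Y=e^\Xi Z$ preserves the flux. The new generator is

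$$
e^{-\Xi}(G+U)e^\Xi-e^{-\Xi}\frac{de^\Xi}{dX}.
$$

The term $[G,\Xi]$ cancels $R$. Every other new term contains $d\Xi/dX$, or a commutator of $\Xi$ with $U$ or $R$. It is therefore smaller than $R$ by a factor $O(b/\Omega)$. Repeat this step $N$ times. ∎

The transformation tends to 1 at infinity, so it leaves scattering amplitudes unchanged.

**Reduction to two modes.** Suppose $k_a$ and $k_b$ have opposite spins and $|v_{ax}v_{bx}|\ge c\lambda^{-\kappa}$. Suppose also that all other roots, real or complex, lie at distance at least $c\lambda^{-\kappa}$ from both.

Apply Lemma 1 to Eq. (4), separating these two modes from the rest. By Cramer's rule, the spectral projectors and the inverse of $[\Lambda,\cdot\,]$ on off-diagonal matrices are bounded by a fixed power of $\lambda^\kappa$. So is the flux normalization. For small fixed $\kappa>0$ we may therefore take $b=\lambda^{1/8}$ and $\Omega=\lambda^{3/4}$.

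The two-mode block is then Eq. (5) plus a flux-conserving term $O(\lambda^{-1/2})$. Its coupling to the remaining modes is $O(\lambda^{-N})$. We need two properties of this block.

- **(a)** If $g$ is bounded, Gronwall's inequality shows that its solutions are bounded. Its transition probability is $P_s(y,g)+O(\lambda^{-1/2})$.
- **(b)** If $|y|\ge y_*\equiv C(1+g)^{5/4}$, apply Lemma 1 again with $b=1+g$ and $\Omega=|y|$. The remaining coupling is $O(|y|^{-N})$. The one-dimensional blocks conserve flux and so produce only phases. The solutions are again bounded, and the transition amplitude is $O(|y|^{-N})$.

Property (b) also holds for Eq. (5) itself, so $F_s(g)\le C(1+g)^{15/4}$.

In either case, a scattering solution of the block gives an approximate solution $\tilde Y$ of Eq. (4), with residual $\mathcal R=O(\lambda^{-N})$ and amplitudes $\tilde S$. Let $Y$ be the exact solution with the same incoming wave. Then $Y-\tilde Y$ has only outgoing waves, and its flux balance gives

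$$
\sum_b|S_{ba}-\tilde S_{ba}|^2\le2\left|\int dX\,(Y-\tilde Y)^\dagger J\mathcal R\right|. \tag{A2}
$$

The right side is negligible. Thus (a) and (b) hold for the exact $S_{ba}$ up to negligible terms.

## Appendix B: A Bound on the Momentum Transfer

Near grazing points the modes cannot be separated in this way, so we work in momentum space. Fix a small $\delta>0$ and put $\ell=\lambda^{-1+\delta}$. At given $\mathbf k_\perp$, call an interval $I$ of $k_x$ a *barrier* if it has length $\ell$ and

$$
d_\uparrow d_\downarrow\ge\ell^2,\qquad d_\sigma\equiv\min_I|D_\sigma|.
$$

**Lemma 2.** *If a barrier lies between $k_a$ and $k_b$, then $|S_{ba}|^2$ is negligible.*

*Proof.* In the rotated frame write $H=H_0+W$, with $H_0=h(-i\nabla)-\hat\Delta\sigma_z$. Each factor $\sigma_y$ in $W$ comes with a factor $1/\lambda$. On bounded momenta, the spin-flip part of $W$ is therefore $O(\lambda^{-1})$, and the spin-conserving part is $O(\lambda^{-2})$.

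On $I$, the resolvent of $H_0$ for spin $\sigma$ is bounded by $C/d_\sigma$. Since both $d_\sigma$ are bounded above, each is at least $c\ell^2$.

Choose finitely many smooth momentum cutoffs $f_1,f_2,\dots$ supported in $I$ and varying on the scale $\ell$. Let $f_{j+1}=1$ within a distance $c\ell$ of the support of $f_j$. The Fourier transforms of the coefficients of $W$ decay rapidly on the scale $1/\lambda\ll\ell$. For the state $\psi=\psi_a$, this implies

$$
f_jW(1-f_{j+1})\psi=O(\lambda^{-N})\|\psi\| .
$$

Use $f_j\psi=-(H_0-\epsilon_F)^{-1}f_jW\psi$, and write $\|\cdot\|_2$ for the unweighted $L^2$ norm. Then

$$
d_\sigma\|f_j\psi_\sigma\|_2\le\frac C\lambda\|f_{j+1}\psi_{-\sigma}\|_2+\frac C{\lambda^2}\|f_{j+1}\psi_\sigma\|_2+O(\lambda^{-N})\|\psi\|.
$$

The quantities $n_j=\sum_\sigma\sqrt{d_\sigma}\,\|f_j\psi_\sigma\|_2$ therefore obey

$$
n_j\le \frac{C}{\lambda\ell}\,n_{j+1}+O(\lambda^{-N})\|\psi\|.
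$$

Each $n_j$ is at most a fixed power of $\lambda$ times $\|\psi\|$, because $W\psi$ is square integrable. Since $\lambda\ell=\lambda^\delta$, iteration gives $f_1\psi=O(\lambda^{-N})\|\psi\|$.

Now let $f$ be a smooth step that equals 0 on the side of $k_a$ and 1 on the side of $k_b$. Let it vary only well inside the region where $f_1=1$. The function $f\psi$ has no incoming wave, and it contains the outgoing wave $b$ with amplitude $S_{ba}$. It satisfies

$$
(H-\epsilon_F)f\psi=[W,f]\psi .
$$

Up to $O(\lambda^{-N})\|\psi\|$, the right side involves only $f_1\psi$. It is thus $O(\lambda^{-N})\|\psi\|$, even with a power of $X$ as weight, because the coefficients of $W$ decay. The flux balance used in Eq. (A2) proves the claim. ∎

Call $k_a$ and $k_b$ *linked* if no barrier lies between them. Put $L=k_b-k_a$, and let $m_\sigma$ be the maximum of $|D_\sigma|$ on the segment joining them.

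The polynomials $D_\sigma$ have fixed degree. The segment therefore contains a subinterval of length $c|L|$ at distance at least $c|L|$ from all their roots. On this subinterval, factorization gives $|D_\sigma|\ge cm_\sigma$ for both spins. Hence every linked pair satisfies

$$
|L|\le C\ell\qquad\text{or}\qquad m_\uparrow m_\downarrow\le C\ell^2. \tag{B1}
$$

The leading coefficients of $D_\sigma$ are nonzero constants, so Eq. (B1) forces $L\to0$ uniformly as $\lambda\to\infty$. We also use Markov's inequality for polynomials, which on the segment reads

$$
|D_\sigma^{(j)}|\le Cm_\sigma/|L|^j. \tag{B2}
$$

## Appendix C: Proof of the Theorem

By Lemma 2, only linked pairs matter in Eq. (3). For spins $\sigma$ and $\sigma'$, the sum over pairs has the measure

$$
\int d^2k_\perp\sum_{a,b}=\int dL\,d^3k\;\mu\;\delta\big(D_\sigma(\mathbf k)\big)\,\delta\big(D_{\sigma'}(\mathbf k+L\hat x)\big), \tag{C1}
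$$

where $\mu=|D'_\sigma(\mathbf k)D'_{\sigma'}(\mathbf k+L\hat x)|$. We must integrate $L^2|S_{ba}|^2$. Fix $\kappa<1/10$ small enough for Appendix A, and choose $\delta<\kappa/6$.

**1. Equal spins.** Take both spins to be $\uparrow$. On the support of the first delta function, the second equals $|L|^{-1}\delta(D'_\uparrow+O(L))$. By condition 2, the two delta functions give a bounded density on a curve within $O(L)$ of the grazing curve.

Let $t$ be arc length on the grazing curve, measured from its nearest point on $\mathcal C$. On a loop without such a point, read $|t|$ as 1 in the bounds.

Equation (B2) gives $\mu\le Cm_\uparrow^2/L^2$. Since $|S_{ba}|\le1$, the contribution is at most

$$
C\int dt\,dL\,\frac{m_\uparrow^2}{|L|}
$$

over linked pairs. We have $m_\uparrow\le CL^2$, because $D_\uparrow$ vanishes at both ends of the segment. Condition 4 gives $m_\downarrow\ge c\max(|t|,|L|)$. By Eq. (B1), the contribution is therefore bounded by

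$$
C\ell^4+C\int dt\,\frac{dL}{|L|}\min\left(L^4,\frac{\ell^4}{\max(t^2,L^2)}\right)\le C\ell^{10/3}.
$$

The last step follows by scaling $t$ and $L$ by $\ell^{2/3}$; the resulting integral converges. This term is $o(\lambda^{-3})$.

**2. Opposite spins near grazing points.** By condition 3, Eq. (C1) now gives $\mu\,dL\,dt$ times a bounded density near $\mathcal C$. Here $t$ is arc length on $\mathcal C$ from the nearest grazing point, with the same convention as before.

Condition 4 and Eq. (B2) imply $m_\uparrow m_\downarrow\ge c|L|^3$. Linked pairs thus have $|L|\le C\ell^{2/3}$.

- For $|t|\le C'\ell^{2/3}$, we have $\mu\le C\ell^{2/3}$, and the integral of $\mu L^2$ is $O(\ell^{10/3})$.
- For $|t|\ge C'\ell^{2/3}$ with $C'$ large, $\mu$ is comparable to $|t|$. Since $\mu L^2\le Cm_\uparrow m_\downarrow$, Eq. (B1) gives $|L|\le C\ell/\sqrt{|t|}$.

The whole region $|t|\le\lambda^{-\kappa}$ therefore contributes at most

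$$
C\ell^{10/3}+C\ell^3\int_0^{\lambda^{-\kappa}}\frac{dt}{\sqrt t}=O\big(\ell^{10/3}+\ell^3\lambda^{-\kappa/2}\big)=o(\lambda^{-3}).
$$

**3. The rest of the intersection.** For $|t|\ge\lambda^{-\kappa}$, we retain the pairs with $|L|\le C\ell/\sqrt{|t|}$. These include all linked pairs, and they satisfy $|L|\ll|t|$.

At a root, $|D'_\sigma|$ is a constant times the product of the distances to the other roots, and all roots are bounded. Since $\mu\ge c|t|$, the other roots lie at distance at least $c|t|$ from $k_a$ and $k_b$. Appendix A therefore applies, with $g\le C|t|^{-1/2}$.

Change variable to $y=-\lambda L$, which extracts the factor $\lambda^{-3}$. Use $|S_{ba}|\le1$ for $|y|\le y_*$, and property (b) for $|y|>y_*$. The integral over $y$ is then bounded by

$$
C\mu y_*^3\le C|t|^{-7/8}.
$$

This is integrable in $t$, and the region $|t|\le t_0$ contributes $O(t_0^{1/8})$ uniformly in $\lambda$.

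For $|t|\ge t_0$, the coupling $g$ is bounded. Property (a) gives $|S_{ba}|^2\to P_s(y,g)$ at each $y$, and property (b) justifies dominated convergence. The density in Eq. (C1) tends to

$$
\frac{|D'_\uparrow D'_\downarrow|}{|\nabla D_\uparrow\times\nabla D_\downarrow|}=\frac{|v_{\uparrow x}v_{\downarrow x}|}{|\mathbf v_\uparrow\times\mathbf v_\downarrow|}.
$$

Include both orders of the pair, let $\lambda\to\infty$, and then let $t_0\to0$. This proves Eq. (8). All estimates are uniform in the averaging window.

**4. The remaining statements.** If $\mathcal C$ has no grazing points, then $m_\downarrow\ge c$ in step 1, which contributes only $O(\ell^4\ln\lambda)$. Step 2 is absent. In step 3, Lemma 1 applies with $b=O(1)$ and $\Omega=c\lambda$. The probabilities and the density then have errors $O((1+|y|)/\lambda)$ on $|y|\le C\lambda^\delta$. Since $\delta$ is arbitrary, the stated rate follows.

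Finally, every term in Eq. (3) is non-negative. Keep only a compact regular arc of $\mathcal C$ and a bounded range of $y$, and apply property (a). Enlarging the range of $y$ proves the lower bound without conditions 1–4. ∎
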